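# A short proof that the rank two semistandard lattices are splitting posets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alverson, Donnelly, Lewis, McClard, Pervine, Proctor and Wildberger attached two edge-coloured distributive lattices to each irreducible representation of a rank two semisimple Lie algebra, and proved that they are splitting posets for it. We give a short proof that uses only the definitions and Weyl's character formula. Order ideals become increasing sequences of at most six rational numbers, and the one-colour components become boxes. The structure condition is then the identity $\lfloor x\rfloor+\lceil x'\rceil=x+x'$ for $x+x'\in\mathbb Z$. The character is found by reflecting boxes through their centres.

## 1. The theorem and its earlier proofs

Let $\mathfrak g$ be $A_1\oplus A_1$, $A_2$, $C_2$ or $G_2$. Let $\alpha,\beta$ be its simple roots, with $\alpha$ short. Let $\omega_\alpha,\omega_\beta$ be the fundamental weights, $\Lambda$ the weight lattice and $W=\langle s_\alpha,s_\beta\rangle$ the Weyl group. Put $\varrho=\omega_\alpha+\omega_\beta$.

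Fix $\lambda=a\omega_\alpha+b\omega_\beta$ with integers $a,b\ge0$. Let $\chi_\lambda\in\mathbb Z[\Lambda]$ be the character of the irreducible module $V_\lambda$. With $\mathcal A=\sum_{w\in W}\det(w)\,w$, Weyl's formula [6, §24.3] says that $\chi_\lambda$ is the unique element of $\mathbb Z[\Lambda]$ satisfying

$$\mathcal A(e^\varrho)\,\chi_\lambda=\mathcal A(e^{\lambda+\varrho}).$$

Let $P$ be a finite poset whose elements are coloured $\alpha$ or $\beta$. Let $J(P)$ be its lattice of order ideals, ranked by cardinality. Give the edge $S\to S\cup\{v\}$ of the Hasse diagram the colour of $v$. A *$\gamma$-component* is a connected component of the graph obtained by keeping only the edges of colour $\gamma$. If $S$ has rank $r$ in its $\gamma$-component, and this component has length $l$, put $m_\gamma(S)=2r-l$. Define

$$\operatorname{wt}(S)=m_\alpha(S)\,\omega_\alpha+m_\beta(S)\,\omega_\beta .$$

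The *semistandard posets* $P^{\beta\alpha}(\lambda)$ and $P^{\alpha\beta}(\lambda)$ are recalled in §2. The main result of [1] is the following.

**Theorem** ([1, Theorem 5.3]). *Let $P$ be $P^{\beta\alpha}(\lambda)$ or $P^{\alpha\beta}(\lambda)$. Then $L=J(P)$ is a splitting poset for $V_\lambda$. That is:*

**(A)** *(Structure condition.) $\operatorname{wt}(T)=\operatorname{wt}(S)+\gamma$ for every edge $S\to T$ of colour $\gamma$.*

**(B)** *$\sum_{S\in L}e^{\operatorname{wt}(S)}=\chi_\lambda$.*

### Earlier proofs

In [1], part (A) rests on a decomposition lemma for two-colour grid posets (Lemma 3.1), which has the longest proof in that paper, and on an edge-by-edge check of the fundamental lattices. For (B), ideals are converted type by type into tableaux. These are matched with Littelmann's tableaux [7], whose character is known from standard monomial theory. The second family of lattices and the type $A_1\oplus A_1$ are treated separately.

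The simplest earlier proof that I know is due to Alverson, Donnelly, Lewis and Pervine [2]. It avoids tableaux. Their Theorem 1.1 derives (B) for a two-colour grid poset from two hypotheses, condition (A) and the "max property", which must be established separately. They construct a vertex-colouring of $L$ [2, Theorem 5.1] and apply a general vertex-colouring theorem, quoted from Donnelly's monograph [3, Corollary 8.2.B].

### What is new

The contribution is the proof in §3. It treats all four types and both families at once, and it uses no result from [1], [2] or [3].

1. Rescaling the chains of $P$ identifies $L$ with a set of increasing sequences $t_1\le\dots\le t_N$. This gives a closed formula for every one-colour component.
2. Part (A) becomes the single line (4) below. No decomposition lemma or check of edges is needed.
3. Part (B) follows from the filtration of $L$ by the conditions $t_{k+1}=a$, together with a three-line reflection lemma. These replace the construction of the vertex-colouring and the vertex-colouring theorem. The same lemma gives $W$-invariance.

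The only case check is the reading of two facts, (F1) and (F2), from the table that defines the posets.

Several ideas are borrowed. The coordinates are modelled on the turning times of Lakshmibai–Seshadri paths [8]; see [5] for related polytopes in rank two. The reflection is an analogue of the Bender–Knuth involution [4], used as in Stembridge's proof of the Littlewood–Richardson rule [11]. Cancelling the complement of a face in a product of chains is the idea behind [2, 3], which builds on Stembridge's cancellation argument [12].

## 2. The posets

For a simple root $\gamma$, let $\bar\gamma$ be the other one, and write $\gamma=2\omega_\gamma-c_\gamma\omega_{\bar\gamma}$. Let $N$ be the number of positive roots.

The *fundamental posets* are $P_\alpha=P(1,0)$ and $P_\beta=P(0,1)$ of [1, Figure 4.2]. The poset $P_\gamma$ is divided into $N-1$ chains, which we call *rows*. The rows are coloured alternately $\gamma,\bar\gamma,\gamma,\dots$, and have the following sizes.

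| $\mathfrak g$ | $N$ | $c_\alpha,\ c_\beta$ | rows of $P_\alpha$ | rows of $P_\beta$ |
|---|---|---|---|---|
| $A_1\oplus A_1$ | 2 | 0, 0 | 1 | 1 |
| $A_2$ | 3 | 1, 1 | 1, 1 | 1, 1 |
| $C_2$ | 4 | 1, 2 | 1, 1, 1 | 1, 2, 1 |
| $G_2$ | 6 | 1, 3 | 1, 1, 2, 1, 1 | 1, 3, 2, 3, 1 |

Seven of these eight posets are totally ordered, with each row lying wholly below the preceding row. The eighth, $P_\beta$ for $G_2$, has the rows

$$v_1,\qquad v_4<v_3<v_2,\qquad v_6<v_5,\qquad v_9<v_8<v_7,\qquad v_{10}$$

and the further covers

$$v_2<v_1,\qquad v_6<v_4,\quad v_5<v_3,\qquad v_8<v_6,\quad v_7<v_5,\qquad v_{10}<v_9 .$$

Let $n_i=n_i^\gamma$ be the size of row $i$ of $P_\gamma$, with $n_i=0$ unless $1\le i\le N-1$. We use only two facts.

**(F1)** *We have $n_1=1$. If row $i$ has colour $\delta$, then $n_{i-1}+n_{i+1}=c_\delta n_i$.*

**(F2)** *The set consisting of the lowest $z_i$ elements of each row $i$ is an ideal of $P_\gamma$ if and only if $z_1/n_1\le\dots\le z_{N-1}/n_{N-1}$.*

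Fact (F1) is read from the table. For (F2), compare the covers between rows $i$ and $i+1$ with the inequality $z_i/n_i\le z_{i+1}/n_{i+1}$. If one of the two rows is a singleton, both say that $z_i>0$ forces $z_{i+1}=n_{i+1}$. Only two pairs of rows remain, both in the eighth poset. For the sizes $3,2$, both conditions say that $z_2=0,1,2,3$ forces $z_3\ge0,1,2,2$ respectively. For the sizes $2,3$, both say that $z_3=0,1,2$ forces $z_4\ge0,2,3$ respectively.

The poset $P^{\beta\alpha}(\lambda)$ is built as follows [1, §4 and Figures 3.2, 4.6]. Take $b$ copies of $P_\beta$ followed by $a$ copies of $P_\alpha$, and call these copies *blocks*. For $1\le k\le N$, join row $k$ of every copy of $P_\beta$ and row $k-1$ of every copy of $P_\alpha$ into one chain $R_k$, with earlier blocks lower. Rows that do not exist are omitted. The order is generated by the orders of the blocks and of the chains $R_k$. The chain $R_k$ has colour $\gamma_k$, where

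$$\gamma_1,\gamma_2,\gamma_3,\ldots=\beta,\alpha,\beta,\ldots$$

The poset $P^{\alpha\beta}(\lambda)$ is defined in the same way with $(\alpha,a)$ and $(\beta,b)$ exchanged [1, Figure 3.3]. Facts (F1) and (F2) do not distinguish the short root from the long one. The proof for $P=P^{\beta\alpha}(\lambda)$ therefore applies to $P^{\alpha\beta}(\lambda)$ after this exchange of names.

## 3. Proof of the theorem

### Step 1. Ideals are increasing sequences

Lay the blocks, in order, over the unit intervals of $[-b,a]$. If a block has $n>0$ elements in $R_k$, divide its interval into $n$ equal *bricks*, which represent these elements in increasing order. For $G_2$ with $a=b=1$, the picture is:

```
    -1                 0                 1
R1   |-----------------|
R2   |-----|-----|-----|-----------------|
R3   |--------|--------|-----------------|
R4   |-----|-----|-----|--------|--------|
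R5   |-----------------|-----------------|
R6                     |-----------------|
```

The bricks of $R_k$ tile the interval $I_k$, where

$$I_1=[-b,0],\qquad I_k=[-b,a]\quad(1<k<N),\qquad I_N=[0,a].$$

Call the ends of these bricks the *joints* of $R_k$. If $R_k$ is empty, then $I_k=\{0\}$ and its only joint is $0$. An initial segment of $R_k$ consists of the bricks to the left of a unique joint $t_k$.

**Lemma 1.** *The ideals of $P$ correspond bijectively to the sequences $t=(t_1\le\dots\le t_N)$ in which $t_k$ is a joint of $R_k$.*

*Proof.* A subset of $P$ is an ideal exactly when it meets each $R_k$ in an initial segment and each block in an ideal. By (F2), the second condition says the following for each $k<N$: in every block interval contained in $I_k\cap I_{k+1}$, the part to the left of $t_k$ is no longer than the part to the left of $t_{k+1}$. This holds if $t_k\le t_{k+1}$. It fails if $t_{k+1}<t_k$, since then $[t_{k+1},t_k]\subseteq I_k\cap I_{k+1}$. ∎

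We identify ideals with these sequences, and set $t_0=-b$ and $t_{N+1}=a$.

### Step 2. Components are boxes

To count bricks, define for $0\le k\le N+1$

$$h_k(x)=\begin{cases} n^\beta_k\,x & (x\le0),\\[2pt] n^\alpha_{k-1}\,x & (x\ge0).\end{cases}$$

Then $h_0=h_{N+1}=0$. For $1\le k\le N$, the function $h_k$ is continuous, strictly increasing on $I_k$, and zero on the rest of $[-b,a]$. The joints of $R_k$ are the points of $I_k$ at which $h_k$ is an integer. By (F1),

$$h_{k-1}(x)+h_{k+1}(x)=c_{\gamma_k}h_k(x)\qquad(x\in I_k).\tag{1}$$

For $t\in L$, define the integers

$$y_k=h_k(t_k),\qquad \ell_k=\lceil h_k(t_{k-1})\rceil,\qquad u_k=\lfloor h_k(t_{k+1})\rfloor .$$

An edge of $L$ raises exactly one $y_k$ by $1$, and it then has colour $\gamma_k$.

Fix a colour $\gamma$ and freeze the coordinates of the other colour. The colours alternate, so by Lemma 1 each remaining $t_k$ ranges independently over the joints in $I_k\cap[t_{k-1},t_{k+1}]$. The function $h_k$ maps this interval bijectively onto $[h_k(t_{k-1}),h_k(t_{k+1})]$. Hence the $\gamma$-component of $t$ is the box of integer points

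$$\ell_k\le y_k\le u_k\qquad(\gamma_k=\gamma).\tag{2}$$

This box has length $\sum(u_k-\ell_k)$, and $t$ has rank $\sum(y_k-\ell_k)$ in it. So

$$m_\gamma(t)=\sum_{k:\ \gamma_k=\gamma}(2y_k-\ell_k-u_k).\tag{3}$$

The top element of $L$ is $\hat t=(0,a,\dots,a)$. At $\hat t$ we have $y_k=u_k$ for all $k$, and the differences $u_k-\ell_k$ are $b,a,0,\dots,0$. Thus $\operatorname{wt}(\hat t)=\lambda$.

### Step 3. Proof of (A)

Consider an edge that raises $y_k$ by $1$, and put $\gamma=\gamma_k$. By (3), $m_\gamma$ rises by $2$. In formula (3) for $m_{\bar\gamma}$, the only terms that depend on $t_k$ are $-u_{k-1}$ and $-\ell_{k+1}$, where $u_0=\ell_{N+1}=0$. Now $\lfloor x\rfloor+\lceil x'\rceil=x+x'$ whenever $x+x'$ is an integer. So (1) gives

$$u_{k-1}+\ell_{k+1}=\lfloor h_{k-1}(t_k)\rfloor+\lceil h_{k+1}(t_k)\rceil=c_\gamma\,y_k.\tag{4}$$

Hence $m_{\bar\gamma}$ falls by $c_\gamma$, and the weight changes by $2\omega_\gamma-c_\gamma\omega_{\bar\gamma}=\gamma$. This proves (A).

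### Step 4. Proof of (B)

For $X\subseteq L$, write $F(X)=\sum_{t\in X}e^{\operatorname{wt}(t)}$.

**Lemma 2.** *Let $B$ be a sub-box $\ell'_k\le y_k\le u'_k$ of a $\gamma$-component (2). Put $d=\sum_{\gamma_k=\gamma}(\ell_k+u_k-\ell'_k-u'_k)$. If $\nu\in\Lambda$ satisfies $\langle\nu,\gamma^\vee\rangle=d$, then $e^\nu F(B)$ is $s_\gamma$-invariant.*

*Proof.* The reflection $y_k\mapsto\ell'_k+u'_k-y_k$, applied to all $k$ of colour $\gamma$, permutes $B$. By (3), it changes $\sum y_k$ by $-(m_\gamma(t)+d)=-\langle\nu+\operatorname{wt}(t),\gamma^\vee\rangle$. By (A), it therefore sends $\nu+\operatorname{wt}(t)$ to $s_\gamma(\nu+\operatorname{wt}(t))$. ∎

Apply the lemma to whole components, with $\nu=0$. It shows that $F(L)$ is fixed by $s_\alpha$ and $s_\beta$, so $F(L)$ is $W$-invariant.

Next let $L_k$ be the set of ideals that contain $R_{k+1}\cup\dots\cup R_N$, so that

$$\{\hat t\}=L_0\subseteq L_1\subseteq\dots\subseteq L_N=L .$$

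For $1\le k\le N$, Lemma 1 gives $L_k=\{t:t_{k+1}=a\}$. Since $t_{k+1}$ is constant on $\gamma_k$-components, $L_k$ is a union of such components. In each of them $u_k=h_k(a)$, so an ideal contains $R_k$ exactly when $y_k=u_k$.

Thus $L_k\setminus L_{k-1}$ is a disjoint union of boxes, possibly empty, each obtained from a $\gamma_k$-component by lowering $u_k$ to $u_k-1$. These boxes have $d=1=\langle\varrho,\gamma_k^\vee\rangle$. By Lemma 2, $e^\varrho F(L_k\setminus L_{k-1})$ is fixed by $s_{\gamma_k}$, and so it is killed by $\mathcal A$. Using first the $W$-invariance of $F(L)$ and then this cancellation, we get

$$\mathcal A(e^\varrho)\,F(L)=\mathcal A\big(e^\varrho F(L)\big)=\mathcal A\big(e^\varrho F(L_0)\big)=\mathcal A(e^{\lambda+\varrho}).$$

By Weyl's formula, $F(L)=\chi_\lambda$. This proves (B) and completes the proof of the theorem. ∎

## 4. Two consequences

Nothing in this section is needed for the theorem.

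### Rank generating functions

The enumerative corollary of [1] follows in the standard way.

**Corollary** ([1, Corollary 5.4]). *Both semistandard lattices are rank symmetric and rank unimodal. Their rank generating function is $\prod_{i=1}^N(1-q^{f_i})/(1-q^{g_i})$, where*

$$(f_i)=(a+1,\ b+1,\ a+b+2,\ a+2b+3,\ a+3b+4,\ 2a+3b+5),\qquad (g_i)=(1,1,2,3,4,5).$$

*Proof.* Let $\operatorname{ht}$ denote the sum of the coefficients in the basis of simple roots. We use the classical principal specialization (see [10] and [9, §§5–6]):

$$\sum_{\mu}\dim (V_\lambda)_\mu\;q^{\operatorname{ht}(\lambda-\mu)}=\prod_{\delta>0}\frac{1-q^{\langle\lambda+\varrho,\delta^\vee\rangle}}{1-q^{\langle\varrho,\delta^\vee\rangle}},$$

where $\delta$ runs over the positive roots. By a theorem of Dynkin, given in the same references, this polynomial is symmetric and unimodal. The exponents on the right are the $f_i$ and $g_i$ with $i\le N$.

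By (A) and $\operatorname{wt}(\hat t)=\lambda$, we have $\operatorname{ht}(\lambda-\operatorname{wt}(S))=|P|-|S|$. By (B), the left side is therefore $\sum_{S\in L}q^{|P|-|S|}$. By symmetry this equals $\sum_{S\in L}q^{|S|}$. ∎

### Tensor products

The last paragraph of [1] expresses the hope for a Littlewood–Richardson rule in terms of semistandard posets. Rules valid in all types are well known [8, 12]. In rank two, Lemma 2 gives one directly on $L$.

Let $\mu$ be a dominant weight. For $t\in L$ and $1\le k\le N$, put

$$M_k=\langle\mu,\gamma_k^\vee\rangle+\sum_{j>k,\ \gamma_j=\gamma_k}(2y_j-\ell_j-u_j).$$

Call the index $k$ *good* for $t$ if $u_k-y_k\le M_k$, and *bad* otherwise.

**Proposition.** *We have $\chi_\mu\chi_\lambda=\sum_t\chi_{\mu+\operatorname{wt}(t)}$, summed over the $t\in L$ for which every index is good.*

*Proof.* If $k$ is good, then

$$M_k+(2y_k-\ell_k-u_k)\ge y_k-\ell_k\ge0.\tag{5}$$

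The left side is $M_{k-2}$ if $k\ge3$, and it is $\langle\mu+\operatorname{wt}(t),\gamma_k^\vee\rangle$ if $k\le2$. In particular, $\mu+\operatorname{wt}(t)$ is dominant when every index is good.

Now consider the ideals whose largest bad index is $k$. For these, $M_k\ge0$: this follows from (5) at $k+2$ if $k+2\le N$, and from the dominance of $\mu$ otherwise. Group these ideals by the values of all $t_j$ with $j>k$ or $\gamma_j\ne\gamma_k$. These values determine $M_k$ and the goodness of every $j>k$. So each group is a sub-box of a $\gamma_k$-component, obtained by fixing $y_j$ for $j>k$ and lowering $u_k$ to $u_k-M_k-1$. For this sub-box,

$$d=M_k+1+\sum_{j>k,\ \gamma_j=\gamma_k}(\ell_j+u_j-2y_j)=\langle\mu+\varrho,\gamma_k^\vee\rangle .$$

By Lemma 2, the group contributes nothing to $\mathcal A(e^{\mu+\varrho}F(L))=\mathcal A(e^{\mu+\varrho})\chi_\lambda$. Only the ideals with every index good remain. Divide by $\mathcal A(e^\varrho)$ and apply Weyl's formula. ∎
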